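\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Parity, Rotations and a Short Proof of the A\u{g}{\i}rseven--Ollis Theorem on Linear Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em linear realization} of a multiset~$L$ of~$n$ positive integers is an ordering of $0,1,\ldots,n$ whose successive absolute differences form~$L$. In work on the Buratti-Horak-Rosa Conjecture, A\u{g}{\i}rseven and Ollis gave five conditions, each of which ensures that $\{1^a,x^b,y^c\}$ has a linear realization.

We give a short, self-contained proof of all five. The main new step concerns $y=x+1$. Subdividing or contracting an edge of length~1 changes the length of every edge passing over it, and a parity argument locates a suitable place to do so. At most two such operations replace an analysis of ten cases. The special constructions previously needed for even~$x$ are replaced by rotations of a path.
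\end{abstract}

\section{Introduction}

Take $\{0,1,\ldots,v-1\}$ as the vertex set of the complete graph~$K_v$. The edge $\{i,j\}$ has {\em length} $|i-j|$ and {\em cyclic length} $\min(|i-j|,v-|i-j|)$. A Hamiltonian path is a {\em linear realization} of the multiset of its lengths and a {\em cyclic realization} of the multiset of its cyclic lengths. The two multisets agree when no length exceeds~$v/2$. For instance, $[0,4,8,7,3,2,6,5,1]$ realizes $\{1^3,4^5\}$ in both senses. Exponents denote multiplicities and may be zero, and the {\em support} of a multiset is the set of its distinct elements.

The subject is driven by the following conjecture of Buratti, Horak and Rosa.

\begin{conj}{\rm \cite{HR09,PP14b} (BHR Conjecture)}
A multiset of $v-1$ integers from $\{1,\ldots,\lfloor v/2\rfloor\}$ has a cyclic realization precisely when, for every divisor~$d$ of~$v$, at most $v-d$ of its elements are divisible by~$d$.
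\end{conj}

Supports of size at most~2 were settled in~\cite{DJ09,HR09}. For supports of size~3 much of the progress comes from linear realizations, which can be joined without changing their lengths; see~\cite{HR09,OPPS,PP14}. Our purpose is to give a simpler proof of the main theorem of A\u{g}{\i}rseven and Ollis~\cite[Theorem~1.3]{AO1}.

\begin{thm}\label{th:main}{\rm \cite{AO1} (Main Theorem)}
Suppose $1<x<y$ and $a+b\geq y-1$. Each of the following conditions implies that $\{1^a,x^b,y^c\}$ has a linear realization:
\begin{enumerate}
\item $x$ is even and $a\geq x+y-2$;
\item $x$ is odd, and $a\geq x+y-1$ for even~$y$ or $a\geq x+y$ for odd~$y$;
\item $y=x+1$ and $a\geq x+1$;
\item $x$ is even, $y\geq 2x+1$, $a\geq 3x-2$ and $a+b\geq x+y-1$;
\item $x=2$, $y\geq5$ and $a\geq3$.
\end{enumerate}
\end{thm}

The same authors later showed that $a\geq x+y-1$ always suffices~\cite{AO2}, and that $a\geq y$ suffices when $y=x+2$~\cite{AO3}. These papers build on the constructions of~\cite{AO1}, and we know of no earlier simplification of the proof.

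We keep the outline of~\cite{AO1} and its basic paths, which run up and down the columns of a grid. What we remove is most of the case analysis built on them.
\begin{itemize}
\item Item~3 rests in~\cite[Lemmas~4.1 and~4.2]{AO1} on ten cases, in which local moves of several kinds are applied at positions depending on the case. We instead change many lengths at once by inserting or deleting one vertex, guided by the parity argument of Lemma~\ref{lem:parity}.
\item Item~1 needs three further families of paths in~\cite[Lemma~5.1]{AO1}. We use one rotation of a basic path. This proves items~1 and~2 together, and also gives the bound $a\geq x+y-1$ of~\cite{AO2}.
\item Item~4 needs realizations with a prescribed last edge and two different corrections in~\cite[Lemma~5.3 and Theorem~5.4]{AO1}. We show that one correction always works, and prove items~4 and~5 together.
\end{itemize}

Section~\ref{sec:tools} sets up the tools. Items~1 and~2 are proved in Section~\ref{sec:two}, item~3 in Section~\ref{sec:consec}, and items~4 and~5 in Section~\ref{sec:even}. These sections assume no outside result; their citations only give credit. Section~\ref{sec:bhr} briefly recovers the consequences for the BHR Conjecture at large orders.

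\section{Definitions and tools}\label{sec:tools}

Until Section~\ref{sec:bhr}, all realizations are linear. An edge of length~$d$ is a {\em $d$-edge}. A realization is {\em standard} if it starts at~0, and {\em perfect} if it also finishes at its largest vertex. We write $\mathbf h+t$ for the result of adding~$t$ to every label of a path~$\mathbf h$.

\begin{lem}\label{lem:join}{\rm \cite{HR09,OPPS} (Joining)}
Let $\mathbf g$ realize~$L$, let $n=|L|$, and let $\mathbf h$ be a standard realization of~$M$.
\begin{enumerate}
\item If $\mathbf g$ is standard, then $L\cup M$ has a realization $\mathbf g\oplus\mathbf h$, which is standard if $\mathbf g$ is perfect.
\item If $\mathbf g$ contains the edge $\{n-1,n\}$ and $\mathbf h$ finishes at~$1$, then $(L\cup M)\setminus\{1\}$ has a realization.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part, replace each label~$i$ of~$\mathbf g$ by $n-i$, read the result backwards so that it finishes at~$n$, and continue along $\mathbf h+n$. For the second, replace the edge $\{n-1,n\}$ by the path $\mathbf h+(n-1)$.
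\end{proof}

Since $[0,1,\ldots,s]$ is perfect, any number of 1-edges can be added at the start of a standard realization.

Our second tool is the rotation familiar from P\'osa's work~\cite{Posa}. To {\em rotate} a path at a vertex~$w$ is to reverse the part after~$w$:
$$[\ldots,w,w',\ldots,z]\ \longmapsto\ [\ldots,w,z,\ldots,w'].$$
This exchanges the edge $\{w,w'\}$ for $\{w,z\}$, and keeps the first vertex and all other edges. The ``tail curl'' of~\cite{AO1} is a special case.

Finally, fix $d\geq2$ and $m\geq0$. For $0\leq k<d$, the {\em column}~$\Psi_k$ is the path $[k,k+d,k+2d,\ldots]$ through those of the vertices $0,\ldots,m+d-1$ that are congruent to~$k$ modulo~$d$. Together the columns contain all~$m$ pairs of vertices at distance~$d$. Their smallest vertices, or {\em bottoms}, are $0,\ldots,d-1$. Their largest vertices, or {\em tops}, are $m,\ldots,m+d-1$ in some order.

A {\em sweep} passes through the columns in a given order, alternately ascending and descending. Successive columns are thus joined top to top or bottom to bottom. The join between $\Psi_i$ and~$\Psi_j$ has length $|i-j|$ if it is at the bottom, or if the two columns have the same size.

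\section{Supports of size 2}\label{sec:two}

Call a standard realization of $\{1^{d-1},d^m\}$ a {\em snake}. Let $\mathbf h_1$ and~$\mathbf h_2$ be the sweeps that begin by ascending~$\Psi_0$ and take the columns in the orders
$$0,1,\ldots,d-1\qquad\text{and}\qquad 0,d-1,d-2,\ldots,1$$
respectively. These paths, the first part of the next lemma and the case $e=1$ of its second part come from~\cite[Theorem~3.2]{AO1}, with precursors in~\cite{DJ09,HR09}.

\begin{lem}\label{lem:snake}{\rm (Snakes)}
Let $d\geq2$ and $m=qd+r\geq0$ with $0\leq r<d$. Call $(d,m)$ {\em exceptional} if $d$ and~$r$ are odd, $r\geq3$ and $q\geq1$.
\begin{enumerate}
\item If $(d,m)$ is not exceptional, then there is a snake. For even~$d$ we may take $\mathbf h_1$ if $m$ is even and $\mathbf h_2$ if $m$ is odd.
\item If $(d,m)$ is exceptional, then $\{1^{d-1},e,d^m\}$ has a standard realization for each~$e$ with $1\leq e<d$. For $e=1$ there is one whose last vertex~$u$ exceeds~$d$ and which contains $\{i,i+d\}$ for all $0\leq i<u$.
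\end{enumerate}
\end{lem}

\begin{proof}
All bottom joins of $\mathbf h_1$ and~$\mathbf h_2$ have length~1. The tops are consecutive integers starting at~$m$, so the tops of $\Psi_{k-1}$ and~$\Psi_k$ differ by~1 whenever $k\not\equiv r\pmod d$; here $\Psi_d=\Psi_0$. The top joins of~$\mathbf h_1$ have $k$ odd and $k<d$, while those of~$\mathbf h_2$ have $d-k$ even and $2\leq k\leq d$. Hence $\mathbf h_1$ is a snake if $r$ is even. Likewise $\mathbf h_2$ is a snake if $r=1$, or if $r>0$ and $d-r$ is odd.

This leaves $d$ and~$r$ odd with $r\geq3$. If $q=0$, we obtain a snake by following $[0,d,d-1,\ldots,r]$ with a sweep, starting at $r-1$, of the two-vertex columns $\Psi_{r-1},\ldots,\Psi_1$.

Now let $(d,m)$ be exceptional. Since $r+1$ is even and less than~$d$, both $\mathbf h_1$ and~$\mathbf h_2$ are snakes for $(d,m+1)$. The first descends the odd-numbered columns and finishes at $qd+d-1$. The second descends the nonzero even-numbered columns and finishes at $qd+d+1$. Rotate
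$$\begin{array}{ll}
\mathbf h_2\text{ at }w=qd+d+2 & \text{if } e=1,\\
\mathbf h_2\text{ at }w=qd+d+1-e & \text{if $e$ is even},\\
\mathbf h_1\text{ at }w=qd+d-1-e & \text{if $e\geq3$ is odd}.
\end{array}$$
Each time, $w$ differs from the last vertex by~$e$ and lies above the bottom of a descending column. It is therefore followed by $w-d$, and the rotation exchanges a $d$-edge for an $e$-edge. For $e=1$ the new last vertex is $u=qd+2$, and the only missing pair at distance~$d$ is $\{u,u+d\}$.
\end{proof}

Adding 1-edges at the start gives the following.

\begin{cor}\label{cor:two}{\rm (Two lengths)}
Let $d\geq2$. Then $\{1^a,d^m\}$ has a standard realization if $a\geq d$, or if $d$ is even and $a\geq d-1$.
\end{cor}

We can already prove items~1 and~2 of Theorem~\ref{th:main}.

\begin{thm}\label{th:many}{\rm (Many 1-edges)}
Let $1<x<y$. Then $\{1^a,x^b,y^c\}$ has a realization if $a\geq x+y-1$, or if $x$ is even and $a\geq x+y-2$.
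\end{thm}

\begin{proof}
As $a\geq y$, Corollary~\ref{cor:two} covers $b=0$. Let $b\geq1$. Lemma~\ref{lem:snake} gives a standard realization of $\{1^{y-1},x^\delta,y^c\}$ for some $\delta\in\{0,1\}$, and Corollary~\ref{cor:two} gives one of $\{1^{a-y+1},x^{b-\delta}\}$. Join them by Lemma~\ref{lem:join}.
\end{proof}

\section{The case $y=x+1$}\label{sec:consec}

Consider a standard realization on $0,\ldots,n$ with last vertex~$u$. For $1\leq g\leq n$, {\em gap~$g$} is the space between the vertices $g-1$ and~$g$, and it {\em borders} those two vertices. An edge $\{i,j\}$ {\em crosses} it if $i<g\leq j$. An edge is {\em long} if its length exceeds~1, and the {\em load} $f(g)$ is the number of long edges crossing gap~$g$. The gap is {\em filled} if $\{g-1,g\}$ is an edge of the path. It is {\em available} if it is filled or borders~$u$.

We use two operations, both of which produce standard realizations.
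\begin{itemize}
\item To {\em widen} an available gap~$g$, add~1 to all labels that are at least~$g$. Then insert a new vertex~$g$, subdividing the edge that filled the gap if there was one, and following the last vertex otherwise. This adds a 1-edge and lengthens by~1 each long edge crossing the gap.
\item To {\em contract} a filled gap~$g$, subtract~1 from all labels that are at least~$g$, so that the ends of the edge filling it become one vertex. This removes a 1-edge and shortens by~1 each long edge crossing the gap.
\end{itemize}
No other length changes. At the last gap these are essentially the ``corner flap'' and ``corner cut'' of~\cite{AO1}, the former being the map~$\mu_x$ of~\cite{OPPS}. Shifting all labels beyond a point also underlies the growth method of~\cite{OPPS2}.

We want a gap with a prescribed load. Let the {\em depth} of the realization be the largest load of a gap bordering~$u$.

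\begin{lem}\label{lem:parity}{\rm (Parity)}
In a standard realization of $\{1^a,d^m\}$ with depth~$D$, every~$j$ with $1\leq j<D$ is the load of a filled gap. Hence every~$j$ with $1\leq j\leq D$ is the load of an available gap.
\end{lem}

\begin{proof}
Put $f(0)=f(n+1)=0$. A vertex has at most one $d$-edge going up and at most one going down, so consecutive values of~$f$ differ by at most~1. For $1\leq j<D$, both $f(u)$ and $f(u+1)$ are therefore at least~$j$, and there are gaps $g\leq u<g'$ with $f(g)=f(g')=j$. A path from~0 to~$u$ crosses~$g$ an odd number of times and~$g'$ an even number of times. As the loads are equal, one of the two gaps is crossed by a 1-edge. For $j=D$, use a gap bordering~$u$.
\end{proof}

The next theorem contains item~3 of Theorem~\ref{th:main}.

\begin{thm}\label{th:consec}{\rm (Consecutive lengths)}
Let $x\geq2$ and $y=x+1$. If $a\geq y$, then $\{1^a,x^b,y^c\}$ has a standard realization.
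\end{thm}

\begin{proof}
It is enough to find one using at most~$y$ edges of length~1. We begin with the same reduction as~\cite{AO1}. The path $[0,y,1,y+1,\ldots,x,y+x]$ of~\cite{OPPS} is a perfect realization of $\{x^x,y^y\}$, so by Lemma~\ref{lem:join} we may assume that $c\leq x$ or $b<x$. By Corollary~\ref{cor:two} we may also assume that $b,c\geq1$.

Put $m=b+c$. Let $d=x$ if $c\leq x$, and let $d=y$ otherwise. Take the realization of $\{1^{d-1},d^m\}$ or $\{1^d,d^m\}$ from Lemma~\ref{lem:snake}, with last vertex~$u$ and depth~$D$. If $d=x$ and $D\geq c$, widen a gap of load~$c$. If $d=y$ and $D>b$, contract a gap of load~$b$. Lemma~\ref{lem:parity} supplies the gap, and in either event we are done. This covers all exceptional pairs $(d,m)$, because for them gap~$u$ has load~$d$.

We are left with a snake. Its long edges are $e_i=\{i-1,i-1+d\}$ for $1\leq i\leq m$, and $e_i$ crosses gap~$g$ exactly when $g-d<i\leq g$. In particular $D\geq1$. Choose an end~$w$ of~$e_c$ as follows.
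\begin{itemize}
\item If $d=x$, so that $D<c\leq d$, let $w=c-1$. The gaps bordering~$w$ are crossed by $e_1,\ldots,e_{c-1}$ and by $e_1,\ldots,e_c$ respectively.
\item If $d=y$, so that $D\leq b<d$, let $w=c-1+d$. The gaps bordering~$w$ are crossed by $e_c,\ldots,e_m$ and by $e_{c+1},\ldots,e_m$ respectively.
\end{itemize}
Then $w\neq0$, and $w\neq u$ since $w$ borders a gap of load greater than~$D$. So $w$ has degree~2. Its only long edge is~$e_c$, so one of the gaps bordering it is filled. Widen that gap if $d=x$ and contract it if $d=y$.

There are now at most~$x$ edges of length~1, the edges $e_1,\ldots,e_{c-1}$ have length~$y$, and $e_{c+1},\ldots,e_m$ have length~$x$. If $e_c$ has length~$y$, we are done. If not, the operation was at the gap just below~$w$, and $e_m$ is still the only long edge at the largest vertex. That vertex lies on a 1-edge or finishes the path, so the last gap is available. Widening it lengthens~$e_m$ alone and completes the construction.
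\end{proof}

\begin{exa}
Let $x=4$, $b=1$ and $c=4$. The snake for $\{1^3,4^5\}$ has loads $1,2,3,4,4,3,2,1$ and depth~2, so we take $w=3$. Widening gap~3 and then the last gap gives
\begin{align*}
[0,4,8,7,3,2,6,5,1]&\longmapsto[0,5,9,8,4,\mathbf{3},2,7,6,1]\\
&\longmapsto[0,5,10,\mathbf{9},8,4,3,2,7,6,1],
\end{align*}
a standard realization of $\{1^5,4,5^4\}$.
\end{exa}

\section{The case of even $x$}\label{sec:even}

Throughout this section $x$ is even and $x<y$. We need two properties of the snake for $\{1^{x-1},x^m\}$ specified in Lemma~\ref{lem:snake}.
\begin{enumerate}
\item[(A)] If $m$ is odd or $x=2$, it finishes at~1.
\item[(B)] If $x\geq4$, its last vertex differs by~1 from a vertex an odd number of steps earlier.
\end{enumerate}
In~(A) the snake finishes by descending~$\Psi_1$. In~(B) the last two columns have bottoms differing by~1 and tops differing by~1. They therefore have the same size, and their bottoms are the required vertices.

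The sweep in the next proof is a form of the construction in~\cite[Lemma~2.5]{AO1}. The new point is that~(B) always permits the same correction, whatever the length of the last edge.

\begin{lem}\label{lem:core}{\rm (Reordering the columns)}
Let $2x-1\leq k\leq y-1$ and $c\geq0$. Then $\{1^k,x^{y-1-k},y^c\}$ has a realization in which the two largest vertices are adjacent. If $x\geq4$ and $c\geq2$, so does $\{1^{k+1},x^{y-1-k},y^{c-1}\}$.
\end{lem}

\begin{proof}
Suppose first that $c\equiv r\pmod y$ with $2\leq r\leq y$. Whenever $\min(N,x-1)\leq j\leq N$, the multiset $\{1^j,x^{N-j}\}$ has a standard realization: a possibly empty run of 1-edges, followed by a snake if $j<N$. Since $2(x-1)\leq k-1\leq y-2$, we can choose two such paths $\mathbf g$ and~$\mathbf g'$, with $r-2$ and $y-r$ edges respectively, that together have $k-1$ edges of length~1. Then
$$\mathbf p=\mathbf g\oplus([0,1]\oplus\mathbf g')$$
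realizes $\{1^k,x^{y-1-k}\}$. It visits $0,\ldots,r-1$ before all other vertices, and the last two of these that it visits are $r-2$ and $r-1$, in that order.

Take the columns for $d=y$ and $m=c$. The columns $\Psi_0,\ldots,\Psi_{r-1}$ have a common size, as do the others. Sweep them in the order~$\mathbf p$, with directions chosen so that $\Psi_{r-1}$ is descended. Only the join leaving $\Psi_{r-1}$ can link columns of different sizes, and it is at the bottom. So the joins have the same lengths as the edges of~$\mathbf p$. The join entering $\Psi_{r-1}$ links the tops of $\Psi_{r-2}$ and~$\Psi_{r-1}$, which are the two largest vertices.

If $c\equiv1\pmod y$, take the sweep just built for $c-1$. It has $r=y$, so it finishes at the vertex $y-1$. Append a vertex~$-1$, and add~1 to all labels at the very end. This proves the first claim.

Now let $x\geq4$ and $c\geq2$, so that the columns $\Psi_0,\ldots,\Psi_{r-1}$ of our sweep have at least two vertices each. Let $s$ be the first vertex of~$\mathbf p$. Some $s'=s\pm1$ with $s'\leq r-1$ occurs an odd number of steps later in~$\mathbf p$. Indeed, this is~(B) if $\mathbf g$ ends with a snake, and otherwise $\mathbf p$ begins with $0,1$. Thus $\Psi_s$ and~$\Psi_{s'}$ have the same size and are swept in opposite directions. The last vertex~$w$ visited in~$\Psi_{s'}$ therefore differs by~1 from the first vertex of the sweep, and it is reached along a $y$-edge. Reverse the path and rotate at~$w$ to exchange this $y$-edge for a 1-edge.
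\end{proof}

\begin{thm}\label{th:even}{\rm (Even $x$)}
The multiset $\{1^a,x^b,y^c\}$ has a realization if
\begin{itemize}
\item $x=2$, $a\geq3$ and $a+b\geq y-1$, or
\item $x\geq4$, $a\geq3x-2$ and $a+b\geq x+y-2$.
\end{itemize}
\end{thm}

\begin{proof}
By Corollary~\ref{cor:two} and Theorem~\ref{th:many}, we may assume that $c\geq1$ and $a\leq x+y-3$. Put
$$k=a-x+2,\qquad m=b-(y-1-k)=a+b-(x+y-3).$$
Then $2x-1\leq k\leq y-1$ and $m\geq0$. If $x\geq4$, then moreover $k\geq2x$ and $m\geq1$.

If $x=2$ or $m$ is odd, take the realization of $\{1^k,x^{y-1-k},y^c\}$ from Lemma~\ref{lem:core} and the snake for $\{1^{x-1},x^m\}$. Otherwise, the second claim of Lemma~\ref{lem:core}, applied to $k-1$ and $c+1$, gives a realization of $\{1^k,x^{y-k},y^c\}$; take this and the snake for $\{1^{x-1},x^{m-1}\}$. In both cases the snake finishes at~1 by~(A), and the second part of Lemma~\ref{lem:join} yields a realization of $\{1^a,x^b,y^c\}$.
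\end{proof}

Theorem~\ref{th:even} contains items~4 and~5, so the proof of Theorem~\ref{th:main} is complete.

\section{Consequences for the BHR Conjecture}\label{sec:bhr}

We close by recovering~\cite[Theorem~1.4]{AO1}, following the method used there. The one outside result we need is due to Pasotti and Pellegrini~\cite{PP14}: the BHR Conjecture holds for $\{1^a,2^b,x^c\}$ with $a,b,c\geq1$ when $x\geq4$ is even and $a+b\geq x-1$.

For a nonzero residue~$s$ modulo~$v$, let $\widehat s$ be the integer in $[1,v/2]$ congruent to~$\pm s$. If $s$ is a unit, multiplying the vertex labels by~$s$ shows that $L$ has a cyclic realization exactly when $sL=\{\widehat{s\ell}:\ell\in L\}$ has one. Distinct lengths remain distinct under this map.

\begin{thm}{\rm (Large orders)}
Let $a,b,c\geq1$ and $v=a+b+c+1$. Then $L$ has a cyclic realization if
\begin{enumerate}
\item $L=\{1^a,x^b,(x+1)^c\}$, where $x\geq2$, $v\geq2x(x+1)$ and $\gcd(v,x(x+1))=1$; or
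\item $L=\{1^a,2^b,x^c\}$, where $x\geq3$, $v>4x$, $\gcd(v,x)=1$, and $a\geq3$ or $x$ is even.
\end{enumerate}
\end{thm}

\begin{proof}
In the first case, the supports of $x^{-1}L$ and $(x+1)^{-1}L$ each consist of~1 and two consecutive integers. Let $Y$ and~$Z$ be their largest elements; as $v$ is odd, both are at most $(v-1)/2$. Let $p$ be the odd member of $\{x,x+1\}$ and let $t=\widehat{p^{-1}}$. Then $pt=jv\pm1$ with $j\leq(p-1)/2$, so
$$t\leq\frac v2-\frac v{2p}+\frac1p\leq\frac v2-x+\frac13 .$$
Hence $t\leq(v-1)/2-x$. One of $Y$ and~$Z$ is at most $t+1$, so $Y+Z\leq v-x$. Since $a+b+c=v-1$, we must have $a\geq x+1$, $b\geq Y$ or $c\geq Z$. Thus Theorem~\ref{th:consec} applies to one of $L$, $x^{-1}L$ and $(x+1)^{-1}L$.

In the second case, if $a+b\geq x-1$, use Theorem~\ref{th:even} when $a\geq3$ and the result of~\cite{PP14} otherwise. (For even~$x$ all elements of~$L$ are coprime to~$v$, so the divisor condition holds.) If $a+b<x-1$, then $c>3v/4$. With $t=\widehat{x^{-1}}$, the multiset $x^{-1}L$ has $c$ copies of~1, and its other two lengths have sum $t+\widehat{2t}=\min(3t,v-t)\leq3v/4$. So Theorem~\ref{th:many} applies.
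\end{proof}

\end{document}
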